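\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}

\begin{titlepage}

\vspace*{2.5cm}

\begin{center}
{\Large \bf A Positive Sum Rule for Infinitesimally\\[1ex]
Nonlocal Lorentz Violation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6ex}

\centerline{\bf Abstract}

\bigskip

A Hilbert transform term for a scalar field violates Lorentz invariance by
adding $2a|\hat{n}\cdot\vec{p}\,|$ to the square of the energy. It has been
argued that this interaction generates no local Lorentz violation at leading
order. We determine its effect on the dispersion relation of an arbitrary
stable particle, to first order in $a$ and exactly in all the Lorentz-invariant
couplings. Under stated convergence conditions, the energy shift is an integral
over the positive light-front density of scalar quanta in the particle. It
follows that the cusp in the dispersion relation is corrected only by field
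strength renormalization. It also follows that every particle coupled to the
scalar acquires a finite local anisotropy, linear in $a$, to which all
intermediate states contribute with the same sign. We apply this result to the
neutral kaon. With a conservative estimate of a hadronic form factor, existing
clock comparisons limit the equatorial part of the kaon coefficient to about
$10^{-15}$ eV, nineteen orders of magnitude below the sensitivity projected for
kaon oscillations.

\end{titlepage}

\newpage

Searches for Lorentz violation are usually interpreted using the standard model
extension (SME)~\cite{ref-sme}, the effective field theory built from local
Lorentz-violating operators. Many of its coefficients are now tightly
constrained~\cite{ref-tables}. Some of the sharpest results come from clock
comparisons~\cite{ref-lane}, which are sensitive to anisotropies of a few parts
in $10^{29}$ for the neutron~\cite{ref-neon} and of a few parts in $10^{21}$ in
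the electron-photon sector~\cite{ref-ytterbium}.

Much less is known about nonlocal operators. Altschul~\cite{ref-altschul}
identified a particularly mild one, in which the derivative of a scalar field
along some direction is combined with a Hilbert transform along the same
direction. He showed that the free theory is stable and has subluminal group
velocities when the coefficient $\vec{a}_{H}$ is small. He also showed that the
operator is CPT even and that it is not renormalized at one loop in $\phi^{4}$
theory. From its CPT properties, he concluded that it generates none of the SME
coefficients at leading order. The test he proposed was a search for sidereal
variations in kaon oscillations. Its projected sensitivity was about $10^{4}$
eV for a coefficient common to the two neutral kaons and $10^{-10}$ eV for the
difference between their coefficients. We know of no later improvement on
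either the radiative analysis or these figures.

We shall calculate what this operator does to the dispersion relation of any
stable particle, working to first order in $\vec{a}_{H}$ but making no expansion
in the other couplings. The result extends the nonrenormalization of the cusp
beyond one loop. However, it reverses the conclusion about the SME: a local
coefficient is generated at first order, and no cancellation among loop
diagrams can remove it. Clock comparisons then become far more sensitive to
$\vec{a}_{H}$ than meson oscillations are.

Several of our ingredients have appeared before. Loops are well known to
transfer Lorentz violation between sectors~\cite{ref-collins}, and this has
been used to bound otherwise inaccessible operators~\cite{ref-orthogonal}.
Carone~\cite{ref-carone} calculated such a transfer at one loop for a Gaussian
nonlocality. For local operators, Gagnon and Moore~\cite{ref-gagnon} expressed
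the dispersion relation of a composite particle through moments of its parton
distributions. The kinematic fact on which our calculation rests is due to
Radyushkin~\cite{ref-radyushkin}, who observed that equal-time bilocal matrix
elements are determined by transverse-momentum-dependent parton densities. The
positivity of those densities is standard~\cite{ref-jaffe,ref-book}. What is
new here is the resulting sum rule for nonlocal Lorentz violation, together
with its consequences.

The Hilbert transform is
$Hu(s)=\frac{1}{\pi}{\cal P}\!\int d\xi\,u(\xi)/(\xi-s)$, and the combination
$-H\partial_{s}$ multiplies $e^{iys}$ by $|y|$. With
$\hat{n}=\vec{a}_{H}/|\vec{a}_{H}|$, the Lagrange density of interest may
therefore be written
\begin{equation}
\label{eq-L}
{\cal L}={\cal L}_{0}-\phi\,h(-i\hat{n}\cdot\vec{\nabla})\,\phi,
\qquad h(y)=a|y|,\qquad a=\alpha|\vec{a}_{H}|,
\end{equation}
where ${\cal L}_{0}$ is Lorentz invariant and $\alpha=\pm1$. For a free field
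of mass $m$, this gives the dispersion relation of~\cite{ref-altschul},
\begin{equation}
\label{eq-free}
E^{2}=\vec{p}\,^{2}+m^{2}+2a|P|,\qquad P\equiv\hat{n}\cdot\vec{p},
\end{equation}
which fixes our sign convention for $\alpha$.

The discrete symmetries do not prevent (\ref{eq-L}) from mixing with local
operators. It is true that every SME coefficient with a single vector index is
CPT odd. However, the direction of $\vec{a}_{H}$ also enters the Hilbert
transform, so the interaction is not linear in $\vec{a}_{H}$. The tensor
$a\hat{n}_{j}\hat{n}_{k}=\alpha a_{Hj}a_{Hk}/|\vec{a}_{H}|$ is CPT even and is
of first order in $|\vec{a}_{H}|$. Divided by a mass, it has precisely the
properties of the SME coefficient $c_{jk}$.

To find the radiative corrections, we take ${\cal L}_{0}$ to be any local,
Poincar\'{e}-invariant theory with positive energy and a positive-definite
physical Hilbert space, in which $\phi$ is a Hermitian, gauge-invariant scalar
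field. Let $|p\rangle$ be a stable particle of mass $M\geq0$, either elementary
or composite. States are normalized covariantly, and we average over the
particle's spin. Define
\begin{equation}
\label{eq-C}
C(z)=\langle p|\phi(z)\phi(0)|p\rangle_{c}
=\int\frac{d^{4}q}{(2\pi)^{4}}\,e^{iq\cdot z}\,W(q),
\end{equation}
where the subscript indicates that the vacuum expectation value, multiplied by
the norm of the state, has been removed. The first-order energy shift is the
connected matrix element of the perturbing Hamiltonian density, divided by
$2E$. So for any even function $h$,
\begin{equation}
\label{eq-first}
\delta(E^{2})=\int\frac{d^{4}q}{(2\pi)^{4}}\,h(\hat{n}\cdot\vec{q}\,)\,W(q).
\end{equation}

We place the 1-axis along $\hat{n}$ and use the components
$q^{\pm}=(q^{0}\pm q^{3})/\sqrt{2}$, orienting the 3-axis so that $p^{+}>0$.
The two fields in (\ref{eq-L}) are then separated along a line that lies both
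in the plane $z^{0}=0$ and in the null plane $z^{+}=0$. Writing $q^{+}=xp^{+}$
and $q_{\perp}=xp_{\perp}+k_{\perp}$, with $k_{\perp}=(k_{1},k_{2})$, we set
\begin{equation}
\label{eq-F}
F(x,k_{\perp})=p^{+}\int\frac{dq^{-}}{(2\pi)^{4}}\,W(q).
\end{equation}
This is the Fourier transform of the restriction of $C$ to the null plane, and
(\ref{eq-first}) becomes
\begin{equation}
\label{eq-shift}
\delta(E^{2})=\int dx\,d^{2}k_{\perp}\,F(x,k_{\perp})\,h(xP+k_{1}).
\end{equation}
The Lorentz transformations that preserve the null plane can carry $p$ to any
other momentum on the same mass shell with $p^{+}>0$. They leave $x$ fixed and
at most rotate $k_{\perp}$. Consequently, $F$ is independent of $p$, and it
depends on $k_{\perp}$ only through $k=|k_{\perp}|$. All the momentum dependence
of (\ref{eq-shift}) is displayed explicitly.

The vacuum term removed in (\ref{eq-C}) has support only at $q^{+}\leq0$,
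because every state has nonnegative plus momentum. For $q^{+}>0$, inserting a
complete set of states therefore gives
\begin{equation}
\label{eq-W}
W(q)=\sum_{X}(2\pi)^{4}\delta^{4}(p-q-p_{X})\,
|\langle X|\phi(0)|p\rangle|^{2}.
\end{equation}
This is nonnegative, and it vanishes for $x>1$. Separating off the term in which
$X$ is the vacuum, we have, for $0<x\leq1$,
\begin{equation}
\label{eq-f}
f(x,k_{\perp})\equiv xF(x,k_{\perp})
=Z\,\delta(1-x)\,\delta^{2}(k_{\perp})+f_{c}(x,k_{\perp}),
\qquad f_{c}\geq0,
\end{equation}
where $Z=|\langle0|\phi(0)|p\rangle|^{2}$. The function $f$ is the number
density of $\phi$ quanta in the particle. Integrals of $f$ will always run over
$0<x\leq1$.

We shall make three convergence assumptions. The first is that the integral
(\ref{eq-F}) exists and that $F$ tends to zero at large $k$. The second is that
$x^{2}F$ has no part concentrated at $x=0$. This permits $\delta(x)$ terms, such
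as those from tadpole diagrams. It excludes $\delta''(x)$ terms, which would make
$C$ grow like $(p\cdot z)^{2}$ at fixed $z^{2}$. The third assumption is that
\begin{equation}
\label{eq-kappa}
\kappa\equiv\int dx\,d^{2}k_{\perp}\,\frac{x}{k}\,f_{c}(x,k_{\perp})
\end{equation}
is finite. These are mild conditions for a massive scalar with renormalizable
interactions, for which $f_{c}$ is regular at $k=0$ and falls at least as fast as
$k^{-2}$, up to logarithms.

Our main result is that, under these assumptions and to first order in $a$, the
dispersion relation of the particle is
\begin{equation}
\label{eq-main}
E^{2}=\vec{p}\,^{2}+M^{2}+2aD(P),\qquad
D(P)=\int dx\,d^{2}k_{\perp}\,f(x,k_{\perp})
\left(|P|-\frac{|k_{1}|}{x}\right)_{\!+}.
\end{equation}
Here $(w)_{+}=\max(w,0)$, and a momentum-independent shift has been absorbed
into $M^{2}$. The momentum-dependent term is finite and requires no counterterm.

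To prove this, we first use locality to relate negative $x$ to positive $x$. On
the null plane, $z^{2}=-z_{\perp}^{2}$, so the two fields in (\ref{eq-C}) commute
unless $z_{\perp}=0$. Together with translation invariance, this gives
$C(z)=C(-z)$ for $z_{\perp}\neq0$. The difference
$F(x,k_{\perp})-F(-x,-k_{\perp})$ is thus the Fourier transform of a
distribution supported at $z_{\perp}=0$, so it is a polynomial in $k_{\perp}$. By
the first assumption, this polynomial vanishes, and $F$ is even in $x$.

Now let $h$ be even and smooth, with compact support. We subtract from
(\ref{eq-shift}) its value at $P=0$, which does not depend on $\vec{p}$, and
symmetrize in $k_{1}$. The factor multiplying $F$ is then $x^{2}$ times a smooth
even function of $x$. By the second assumption, only $x\neq0$ contributes, and
the two signs of $x$ contribute equally. The momentum-dependent part of the
shift is therefore
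\begin{align}
\delta(E^{2})-\delta(E^{2})\big|_{P=0}
&=\int dx\,d^{2}k_{\perp}\,\frac{f}{x}
\left[h(k_{1}+u)+h(k_{1}-u)-2h(k_{1})\right]
\nonumber\\
\label{eq-general}
&=\int dx\,d^{2}k_{\perp}\,\frac{f}{x}\int dy\,h''(y)\,
\big(u-|k_{1}-y|\big)_{+},
\end{align}
where $u=x|P|$. For $h=a|y|$, we have $h''=2a\delta(y)$, and (\ref{eq-general})
formally becomes (\ref{eq-main}).

It remains to justify this last step. We round off $a|y|$ in the region
$|y|<\epsilon$ and cut it off smoothly between $|y|=\Lambda/2$ and $|y|=\Lambda$.
Then $h''$ consists of two pieces. Each is supported in $|y|\leq L$ and bounded
by $K/L$, where $L=\epsilon$ or $L=\Lambda$ and $K$ is a fixed constant. The
$y$-integral of such a piece in (\ref{eq-general}) is at most
$2K\min(u,u^{2}/L)$ in magnitude, and it vanishes unless $|k_{1}|\leq L+u$. At
fixed $k$, the fraction of the directions of $k_{\perp}$ for which
$|k_{1}|\leq w$ is
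\begin{equation}
\label{eq-angle}
\frac{2}{\pi}\arcsin\left[\min\left(1,\frac{w}{k}\right)\right]
\leq\min\left(1,\frac{w}{k}\right).
\end{equation}
So the angular average of the $y$-integral is at most $4Ku^{2}/k$, uniformly in
$L$. The integral of this bound against $f_{c}/x$ is $4KP^{2}\kappa$, which is
finite by the third assumption. We may therefore take the limits under the
integral sign. The ultraviolet piece tends to zero as $\Lambda\to\infty$, and the
other piece tends to $2a(u-|k_{1}|)_{+}$ as $\epsilon\to0$. The same limits hold
for the $Z$ term, which is concentrated at a single point. This establishes
(\ref{eq-main}).

The argument also shows that the result is insensitive to the way in which an
underlying theory might smooth out the cusp on a small scale. More generally,
(\ref{eq-general}) shows that any convex $h$ for which the integrals converge
produces a shift that is convex in $P$. For the local choice $h=cy^{2}$, the
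shift is $2cP^{2}\int dx\,d^{2}k_{\perp}\,xf$, which is the momentum fraction rule
of~\cite{ref-gagnon}.

The function $D$ is even, nonnegative, and convex. For $P>0$, its derivative
counts the quanta with $|k_{1}|<xP$. According to (\ref{eq-angle}),
\begin{equation}
\label{eq-slope}
D'(P)=Z+\frac{2}{\pi}\int dx\,d^{2}k_{\perp}\,f_{c}\,
\arcsin\left[\min\left(1,\frac{xP}{k}\right)\right].
\end{equation}
The second term is at most $\kappa P$, and by dominated convergence its ratio to
$P$ tends to $2\kappa/\pi$ as $P\to0$. So at small momenta,
\begin{equation}
\label{eq-low}
D(P)=Z|P|+\frac{\kappa}{\pi}P^{2}+o(P^{2}).
\end{equation}

The first term in (\ref{eq-low}) determines the renormalization of the nonlocal
interaction. For the $\phi$ particle itself, the coefficient of the cusp is
exactly $Za$, so the only correction is the field strength renormalization. This
extends the one-loop statement of~\cite{ref-altschul} to arbitrary couplings. (It
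parallels the protection of nonanalytic kinetic terms in long-range critical
phenomena~\cite{ref-honkonen}.) A particle that $\phi$ cannot create from the
vacuum has $Z=0$ and inherits no cusp at all.

The second term is local. In the convention
$\delta(E^{2})=-2c_{jk}p_{j}p_{k}$, it is the SME coefficient
\begin{equation}
\label{eq-c}
c_{jk}=-\frac{\kappa}{\pi}\,a\,\hat{n}_{j}\hat{n}_{k}.
\end{equation}
Every state in (\ref{eq-W}) makes a nonnegative contribution to $\kappa$. So the
sign of $c_{jk}$ is the same for all particles, and keeping any subset of the
states, in any region of $x$ and $k_{\perp}$, gives a lower bound on its
magnitude. Moreover, any spacelike $q$ has $q^{+}>0$ for some choice of null
plane, and $f$ does not depend on that choice. Hence $\kappa$ is strictly positive
whenever the particle has an elastic or transition form factor
$\langle X|\phi(0)|p\rangle$ that is nonzero over some range of spacelike
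momentum transfers.

The induced term does not remain quadratic at high momenta. Applying dominated
convergence to (\ref{eq-slope}) again shows that $D(P)/P^{2}\to0$ as
$|P|\to\infty$. A separately tuned $c_{jk}$ could thus cancel the effect at low
momenta but not at all momenta. Of course, the expansion in $a$ is only useful
while $a^{2}$ and $|aP|$ are small compared with the squared masses in the loops.

The sum rule is easily evaluated in specific theories. If $X$ is a single
particle $Y$ of mass $M_{Y}$, the delta function in (\ref{eq-W}) fixes $q^{-}$,
and
\begin{equation}
\label{eq-twobody}
f_{Y}=\frac{x}{16\pi^{3}(1-x)}\sum_{{\rm spins\ of}\ Y}
|\langle Y|\phi(0)|p\rangle|^{2}.
\end{equation}
The matrix element is evaluated at the momentum transfer $t=q^{2}$ given by
\begin{equation}
\label{eq-t}
m^{2}-t=\frac{k^{2}+\Delta}{1-x},\qquad
\Delta=(1-x)m^{2}+xM_{Y}^{2}-x(1-x)M^{2}.
\end{equation}
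The stability condition $M<m+M_{Y}$ ensures that $\Delta>0$.

For a fermion with a Yukawa coupling $g$, the squared vertex, averaged over the
initial spin and summed over the final one, is $g^{2}[(M_{Y}\pm M)^{2}-t]$. The
upper sign applies to a scalar coupling and the lower sign to a pseudoscalar
one. Dividing by $(m^{2}-t)^{2}$ gives the familiar meson cloud
density~\cite{ref-sullivan,ref-melnitchouk}
\begin{equation}
\label{eq-yukawa}
f_{Y}=\frac{g^{2}}{16\pi^{3}}\,\frac{x(k^{2}+B^{2})}{(k^{2}+\Delta)^{2}},
\qquad B=M_{Y}\pm(1-x)M.
\end{equation}
From (\ref{eq-main}), $D''(P)=2\int dx\,x\int dk_{2}\,f_{Y}$, evaluated at
$k_{1}=xP$. With $\Omega=\Delta+x^{2}P^{2}$, this is
\begin{equation}
\label{eq-D2}
D''(P)=\frac{g^{2}}{16\pi^{2}}\int_{0}^{1}dx\,
\frac{x^{2}(\Omega+x^{2}P^{2}+B^{2})}{\Omega^{3/2}},
\end{equation}
and $\kappa=\frac{\pi}{2}D''(0)$ is finite and positive.

We can check (\ref{eq-D2}) without using the null plane or any of our three
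assumptions. At first order, the Hilbert term replaces the scalar propagator
$(q^{2}-m^{2})^{-1}$ in the one-loop self-energy by
$2a|\hat{n}\cdot\vec{q}\,|(q^{2}-m^{2})^{-2}$. We take the on-shell spinor
matrix element, combine the denominators with a Feynman parameter $x$, and Wick
rotate the momentum $\ell=q-xp$. With $R=(1-x)M^{2}\pm MM_{Y}$, the result is
\begin{align}
\delta(E^{2})&=8ag^{2}\int_{0}^{1}dx\,(1-x)\int\frac{d^{4}\ell_{E}}{(2\pi)^{4}}\,
\frac{|\ell_{1}+xP|\,(R+P\ell_{1})}{(\ell_{E}^{2}+\Delta)^{3}}
\nonumber\\
\label{eq-feynman}
&=\frac{ag^{2}}{4\pi^{2}}\int_{0}^{1}dx\,(1-x)
\left[\frac{R\sqrt{\Omega}}{\Delta}
+P\sinh^{-1}\frac{xP}{\sqrt{\Delta}}\right].
\end{align}
Differentiating twice and dividing by $2a$ gives
\begin{equation}
\label{eq-D2cov}
D''(P)=\frac{g^{2}}{16\pi^{2}}\int_{0}^{1}dx\,2(1-x)
\left[\frac{x^{2}(R-xP^{2})}{\Omega^{3/2}}+\frac{2x}{\Omega^{1/2}}\right].
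\end{equation}
Because $B^{2}-2(1-x)R=\Delta+(1-x)\partial_{x}\Delta$, the integrand of
(\ref{eq-D2}) exceeds that of (\ref{eq-D2cov}) by
$-2\partial_{x}[x^{2}(1-x)\Omega^{-1/2}]$, which integrates to zero. The two
calculations therefore agree at every momentum.

In the $\frac{\lambda}{4!}\phi^{4}$ theory discussed in~\cite{ref-altschul}, the
one-loop tadpole contributes only a $\delta(x)$ term to $F$. The leading
contribution to $f_{c}$ comes from two-particle states, for which the matrix
element has magnitude $\lambda/(m^{2}-t)$. We apply (\ref{eq-twobody}) with
$M_{Y}^{2}=\sigma$ and integrate over the identical-particle phase space
$d\sigma\sqrt{1-4m^{2}/\sigma}/32\pi^{2}$. This gives
\begin{equation}
\label{eq-phi4}
\kappa=\frac{\lambda^{2}}{1024\pi^{3}}\int_{4m^{2}}^{\infty}d\sigma\,
\sqrt{1-\frac{4m^{2}}{\sigma}}\int_{0}^{1}dx\,
\frac{x^{2}(1-x)}{[(1-x)^{2}m^{2}+x\sigma]^{3/2}},
\end{equation}
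which converges and is positive. So even in that model, a local coefficient of
order $\lambda^{2}a/m$ appears at two loops.

The noncollinear Hilbert transform terms, which were left open
in~\cite{ref-altschul}, are governed by the same function $D$. If the derivative
is taken along a spatial vector $\vec{b}$, the interaction multiplies each
Fourier mode by $(\vec{b}\cdot\vec{q}\,)\,{\rm sgn}(\hat{n}\cdot\vec{q}\,)$. This
is the derivative of $|(\hat{n}+\tau\vec{b}\,)\cdot\vec{q}\,|$ with respect to
$\tau$ at $\tau=0$. The first-order shift is linear in the perturbation, so we
may differentiate (\ref{eq-main}) in the same way. If $\vec{b}\,'$ is the part of
$\vec{b}$ orthogonal to $\hat{n}$, then for $P\neq0$,
\begin{equation}
\label{eq-noncollinear}
E^{2}=\vec{p}\,^{2}+M^{2}+2(\vec{b}\cdot\hat{n})D(P)
+2(\vec{b}\,'\cdot\vec{p}\,)D'(P).
\end{equation}
The local part of this shift is
$\frac{2\kappa}{\pi}[(\vec{b}\cdot\hat{n})P^{2}+2(\vec{b}\,'\cdot\vec{p}\,)P]$.
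When $\kappa>0$, this is anisotropic for every nonzero $\vec{b}$, so no choice of
the two directions avoids local Lorentz violation.

The sum rule also bears on stability and causality. Strict microcausality
requires analyticity in the spatial momentum~\cite{ref-hui}, so it already fails
for (\ref{eq-free}). The weaker property established in~\cite{ref-altschul} is
that the free group velocity does not exceed unity. In the interacting theory,
$E\vec{v}_{g}=\vec{p}+aD'(P)\hat{n}$. To first order in $a$, this gives
\begin{align}
E^{2}(\vec{v}_{g}\!^{2}-1)&=2a\left[PD'(P)-D(P)\right]-M^{2}
\nonumber\\
\label{eq-velocity}
&=2a\int_{|k_{1}|<x|P|}dx\,d^{2}k_{\perp}\,\frac{|k_{1}|}{x}\,f_{c}-M^{2}.
\end{align}
The integral vanishes for a free field. When $\kappa>0$, it is strictly positive
for all $P\neq0$, by the rotational symmetry of $f_{c}$. Now consider a particle
that couples to $\phi$ and whose masslessness is protected, such as the photon.
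If $\alpha=1$, its group velocity exceeds unity. If $\alpha=-1$, then by
(\ref{eq-main}) its four-momentum is spacelike, so its energy is negative in
sufficiently boosted frames. One of these two things must occur, however small
$|\vec{a}_{H}|$ may be.

We now apply these results to neutral kaons. As in~\cite{ref-altschul}, we
describe the kaons by two local real fields $K_{1}$ and $K_{2}$, with a common
$\alpha$ and nearly equal vectors $\vec{a}_{H}$. Their contributions add, so the
$f$ that enters (\ref{eq-kappa}) is the sum of the $K^{0}$ and $\bar{K}^{0}$
densities. We assume that the convergence conditions hold for these fields.
Unlike the preceding results, the numbers that follow also require an estimate
of hadronic structure.

The full value of $\kappa$ would be difficult to calculate. However, positivity
allows us to keep a single intermediate state and to discard everything outside
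a region of small kaon virtuality. We shall use the window
\begin{equation}
\label{eq-window}
0.2<x<0.3,\qquad k<0.3\ {\rm GeV}.
\end{equation}
For both of the transitions considered below, (\ref{eq-t}) gives
$-t<0.5$ GeV$^{2}$ throughout this window. Each transition has a single form
factor. Let $\zeta$ be a lower bound, within the window, on the ratio of that form
factor to its value at the kaon pole. A monopole form
$(\mu^{2}-m^{2})/(\mu^{2}-t)$ with $\mu=1$ GeV would give $\zeta=0.5$. We shall
take $\zeta=0.3$, which allows for a suppression of the density by more than an
order of magnitude.

For the neutron, we keep only $n\to K^{0}\Lambda$. The pseudoscalar coupling is
$|g|\approx13$, according to flavor $SU(3)$, and the masses are
$M=0.9396$ GeV, $M_{Y}=1.1157$ GeV, and $m=0.4976$ GeV. In GeV units,
$B\geq0.364$ and $\Delta\leq0.362$ within the window. So $B>\Delta$ and
$2\Delta+k^{2}<1$, which together imply $k^{2}+B^{2}\geq(k^{2}+\Delta)^{2}$.
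Inserting (\ref{eq-yukawa}) into (\ref{eq-kappa}), we find
\begin{equation}
\label{eq-kn}
\kappa_{n}\geq\zeta^{2}\,\frac{g^{2}}{8\pi^{2}}\,(0.3\ {\rm GeV}^{-1})
\int_{0.2}^{0.3}dx\,x^{2}\approx4\times10^{-3}\,\zeta^{2}\ {\rm GeV}^{-1}.
\end{equation}

For the photon, we keep $\gamma\to K^{0}\bar{K}^{*0}$ and its charge conjugate,
treating the vector meson $V$ as narrow, with $M_{V}=0.896$ GeV. The coupling
$G\epsilon^{\mu\nu\rho\sigma}\partial_{\mu}A_{\nu}\partial_{\rho}V_{\sigma}K$
gives the width $\Gamma(K^{*0}\to K^{0}\gamma)=G^{2}\omega^{3}/12\pi$, where
$\omega=0.310$ GeV is the photon energy. The measured width of 116
keV~\cite{ref-pdg} then implies $G^{2}\approx0.147$ GeV$^{-2}$. For either photon
polarization, the squared vertex summed over the spin of $V$ is
$G^{2}(M_{V}^{2}-t)^{2}/4$. Within the window,
$(M_{V}^{2}-t)^{2}/(m^{2}-t)^{2}>3$, so (\ref{eq-twobody}) gives
\begin{equation}
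\label{eq-kgamma}
\kappa_{\gamma}\geq\zeta^{2}\,\frac{3G^{2}}{16\pi^{2}}\,(0.3\ {\rm GeV})
\int_{0.2}^{0.3}dx\,\frac{x^{2}}{1-x}
\approx7\times10^{-6}\,\zeta^{2}\ {\rm GeV}^{-1}.
\end{equation}

Searches for sidereal variations measure four components of $c_{jk}$ in the
Sun-centered equatorial frame. If $\theta$ is the colatitude of $\hat{n}$, then
(\ref{eq-c}) implies
\begin{equation}
\label{eq-combination}
\frac{\kappa}{\pi}|\vec{a}_{H}|\sin\theta=
\left[c_{XZ}^{2}+c_{YZ}^{2}+4c_{XY}^{2}+(c_{XX}-c_{YY})^{2}\right]^{1/2}.
\end{equation}
We neglect the motion of the Sun relative to the quantization frame. A boost
can only lengthen the spatial part of the unit vector $(0,\hat{n})$, so including
this motion would not weaken the limits. We also assume that there is no
unrelated source of Lorentz violation tuned to cancel (\ref{eq-c}).

The $^{21}$Ne comagnetometer results for the neutron~\cite{ref-neon}, in units of
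$10^{-29}$, are $2c_{XZ}=-2.8\pm3.4$, $2c_{YZ}=4.8\pm4.4$,
$2c_{XY}=-1.2\pm1.4$, and $c_{XX}-c_{YY}=1.4\pm1.7$. Allowing each to differ from
its central value by two standard deviations, the right-hand side of
(\ref{eq-combination}) is less than $1.1\times10^{-28}$. With (\ref{eq-kn}), this
gives
\begin{equation}
\label{eq-bound1}
|\vec{a}_{H}|\sin\theta<\left(\frac{0.3}{\zeta}\right)^{2}\times10^{-15}\
{\rm eV}.
\end{equation}
This is an order-of-magnitude limit, because it adopts the interpretation used
in~\cite{ref-neon}, in which the nuclear energy shift is attributed to one
valence neutron. Kaon loops also make the nuclear force anisotropic, and
positivity does not exclude an accidental cancellation between the two effects.

An atomic experiment provides a weaker limit that avoids this difficulty.
Spectroscopy of Yb$^{+}$ measures the difference between the electron and photon
coefficients. The electron couples to kaons chiefly through virtual photons, so
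its $\kappa$ is smaller than $\kappa_{\gamma}$ by a further power of the fine
structure constant (times a logarithm). The nucleus enters through recoil, which
is suppressed by a mass ratio of $3\times10^{-6}$, whereas (\ref{eq-kn}) and
(\ref{eq-kgamma}) suggest $\kappa_{\gamma}/\kappa_{n}\sim10^{-3}$. The signal is
therefore dominated by the single positive quantity $\kappa_{\gamma}$. In units
of $10^{-21}$, the results of~\cite{ref-ytterbium} are $c_{XZ}=-5.0\pm9.3$,
$c_{YZ}=6.3\pm8.9$, $c_{XY}=4.4\pm3.9$, and $c_{XX}-c_{YY}=-5.2\pm7.8$. The same
procedure bounds (\ref{eq-combination}) by $4.7\times10^{-20}$, and so
\begin{equation}
\label{eq-bound2}
|\vec{a}_{H}|\sin\theta<3\left(\frac{0.3}{\zeta}\right)^{2}\times10^{-4}\
{\rm eV}.
\end{equation}

Both limits apply for either sign of $\alpha$. They constrain the equatorial part
of $\vec{a}_{H}$, which is also the part responsible for sidereal variations in
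kaon oscillations. Compared with the $10^{4}$ eV sensitivity projected for those
oscillations, (\ref{eq-bound2}) is an improvement of more than seven orders of
magnitude, and (\ref{eq-bound1}) is an improvement of nineteen. Furthermore, the
difference $\Delta\vec{a}_{H}$ between the $K_{1}$ and $K_{2}$ coefficients is
smaller than $\vec{a}_{H}$ itself in this model. Unless $\hat{n}$ is almost
exactly parallel to the earth's axis, (\ref{eq-bound1}) therefore places
$|\Delta\vec{a}_{H}|$ some five orders of magnitude or more below its projected
sensitivity of $10^{-10}$ eV.

To summarize, we have expressed the first-order effect of a Hilbert transform
term on any stable particle as an integral over a positive density. The cusp
that distinguishes this form of Lorentz violation survives interactions of
arbitrary strength, with only a field strength renormalization. However, it is
always accompanied by a local anisotropy of definite sign in the particles that
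couple to the scalar. For neutral kaons, the estimated size of that anisotropy
puts the predicted oscillation signal far out of experimental reach. Our
analysis does not cover higher orders in $\vec{a}_{H}$. Nor does it cover charged
scalars, for which gauge invariance requires a Wilson line between the two
fields, so that the positivity argument would need to be reexamined.

\end{document}
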